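\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\advance\textwidth30mm \advance\hoffset-15mm
\advance\textheight30mm \advance\voffset-15mm

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem*{prob}{Problem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[The generalized Logan problem]
{A short solution of the generalized Logan problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gorbachev, Ivanov, and Tikhonov on the last sign change of a positive definite bandlimited function on $\R^d$ with $m$ vanishing radial moments. For all $d$ and $m$, it yields the sharp constant, the positive definiteness of the extremizer, and its uniqueness among all admissible functions, radial or not. Apart from textbook facts on Fourier transforms and Bessel functions, the tools are Parseval's identity, Rolle's theorem, and Cauchy's estimates.
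\end{abstract}

\maketitle

\section{Introduction}

\subsection{Logan's problems}
How soon can a positive definite bandlimited function stop changing sign? Logan \cite{Lo83} answered this question on the line, both for eventually nonpositive functions and for eventually nonnegative functions of mean zero. His two problems are the cases $d=1$, $m=0,1$ of the one below.

Let $\widehat f(y)=(2\pi)^{-d/2}\int_{\R^d}f(x)e^{-i\ip xy}\,dx$, understood as a distribution when necessary, and put
\[
\lambda(f)=\sup\{|x|\colon f(x)>0\},\qquad
\tau(f)=\sup\{|y|\colon y\in\operatorname{supp}\widehat f\,\},
\]
with $\sup\varnothing=0$. Fix integers $d\ge1$ and $m\ge0$. A continuous function $f\colon\R^d\to\R$, $f\not\equiv0$, is \emph{admissible} if it has the following three properties. First, it is positive definite and bandlimited, that is,
\begin{equation}\label{bochner}
f(x)=\int_{\R^d}e^{i\ip xy}\,d\mu(y)
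\end{equation}
with a finite measure $\mu\ge0$ of compact support. Second, $\lambda((-1)^mf)<\infty$. Third, if $m\ge1$, then $|x|^{2m-2}f\in L^1(\R^d)$ and
\begin{equation}\label{moments}
\int_{\R^d}|x|^{2k}f(x)\,dx=0,\qquad 0\le k<m,
\end{equation}
or, equivalently, $\Delta^k\widehat f(0)=0$ for these $k$.

\begin{prob}
Minimize $\lambda((-1)^mf)\,\tau(f)$ over admissible functions $f$, and find all extremizers.
\end{prob}

The answer involves the normalized Bessel function $j(t)=\Gamma(\alpha+1)(2/t)^\alpha J_\alpha(t)$ of order $\alpha=d/2-1$ and its positive zeros $q_1<q_2<\cdots$. Set $\Pi_0=1$ and
\[
\Pi_n(t)=\prod_{k=1}^n\Bigl(1-\frac{t^2}{q_k^2}\Bigr),\qquad
g_m=\frac{j}{\Pi_{m+1}},\qquad f_m=\frac{j^2}{\Pi_{m+1}}.
\]
Our goal is a simple proof of the main result of Gorbachev, Ivanov, and Tikhonov.

\begin{thm}[{\cite[Theorem 1.1]{GIT20}}]\label{main}
Every admissible function $f$ satisfies
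\[
\lambda((-1)^mf)\,\tau(f)\ge 2q_{m+1}.
\]
The functions $f(x)=cf_m(a|x|)$, $a,c>0$, are admissible, and equality holds for these functions and no others. They also satisfy $|x|^{2m}f\in L^1(\R^d)$ and $\Delta^m\widehat f(0)=0$.
\end{thm}

\subsection{Earlier proofs and the present one}
The cases $m=0,1$ are due to Gorbachev \cite{Go00}, with extremizers whose positive definiteness goes back to Yudin; see \cite{GIT20} for the history. For general $m$ the main difficulty is to show that $g_m(|x|)$ is positive definite. Cohn and de~Courcy-Ireland \cite[Proposition~3.1]{CC18} deduced this, by a Mehler--Heine limit, from a theorem of Cohn and Kumar \cite{CK07} on orthogonal polynomials. The direct proof in \cite{GIT20} uses Sturm's theorem for a singular problem, Chebyshev systems of Bessel functions, and a confluent limit of determinants. The lower bound and uniqueness in \cite{GIT20} rely on three further quoted results: the quadrature formula of Frappier--Olivier and Grozev--Rahman \cite{FO93,GR95}, the existence of an entire multiplier of prescribed growth, and a theorem of Akhiezer. The same tools are used for the Jacobi transform in \cite{GIT24}. For related problems see \cite{CIR24,GI23,GIT25}.

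None of these results is assumed below. The proof is shorter for three reasons.

(1) Positive definiteness is obtained from a single count of zeros. We use the same combination $p$ of $m+1$ eigenfunctions as \cite{GIT20} and apply the Laplacian to it repeatedly. This device is due to Sturm and Liouville; see \cite{BH20}. The point here is that each of the first $m$ applications creates a new zero, which leaves no room for a zero of $p$ itself.

(2) The quadrature formula follows from Parseval's identity and $\cos 2u=2\cos^2u-1$. Deriving quadratures from Parseval's identity is familiar in de Branges spaces (cf.\ \cite{CIR24}). The double-angle formula replaces the factorization theorem used there.

(3) The lower bound and uniqueness are proved together, directly in $\R^d$, by one division of entire functions. From \cite{Lo83,GIT20} we keep the use of Fatou's lemma, and from \cite{GIT20} the idea of applying the quadrature to $\Pi_mf$ and dividing out the resulting zeros.

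\begin{rem}
For $d\ge2$ and $m\ge1$, uniqueness among non-radial functions requires a second use of $\widehat f\ge0$. This step is missing from the arXiv text of \cite{GIT20} and is supplied below. Remark~\ref{nonradial} shows that it cannot be omitted. We do not treat the Dunkl transform, which is also considered in \cite{GIT20}.
\end{rem}

\subsection{Structure of the paper}
Section~\ref{aux} lists the classical facts we need and proves the quadrature formula. Section~\ref{logan} gives the lower bound and uniqueness. In Section~\ref{posdef} we prove positive definiteness and deduce Theorem~\ref{main}.

\section{Notation and auxiliary results}\label{aux}

Let $B$ be the unit ball of $\R^d$ and $\sigma$ the uniform probability measure on $\Sph$, where $\mathbb S^0=\{-1,1\}$. We write $X\asymp Y$ if $X/Y$ lies between two positive constants.

The following properties of $j$ are classical; see \cite[Chaps.~III, VII, XV, XVIII]{Wa44}. It is an even entire function with $j(0)=1$. Its zeros are the points $\pm q_k$, they are simple, and $q_{k+1}-q_k\to\pi$. One has
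\begin{equation}\label{bessel}
j(|x|)=\int_{\Sph}e^{i\ip x\omega}\,d\sigma(\omega),\qquad
\frac{d}{dr}\Bigl(r^{d-1}\frac{d}{dr}\,j(tr)\Bigr)=-t^2r^{d-1}j(tr).
\end{equation}
With $\theta=\pi(d-1)/4$ and some $c_d>0$,
\begin{equation}\label{asym}
z^{(d-1)/2}j(z)=c_d\cos(z-\theta)+O\bigl(|z|^{-1}e^{|\im z|}\bigr),
\qquad \re z\ge0,\quad |z|\to\infty,
\end{equation}
and in particular
\begin{equation}\label{mean}
\int_R^{R+\pi}j^2(t)\,t^{d-1}\,dt\asymp1,\qquad R\to\infty.
\end{equation}
Finally, with $\varphi_k(r)=j(q_kr)$, the Dirichlet eigenfunctions $\varphi_k(|y|)$, $k\ge1$, form an orthogonal basis of the radial functions in $L^2(B)$.

Define a positive measure $\nu$ on the spheres $|x|=q_k$ by
\[
\int F\,d\nu=\sum_{k=1}^\infty\gamma_k\int_{\Sph}F(q_k\omega)\,d\sigma(\omega),
\qquad \gamma_k=(2\pi)^d\Bigl(\int_B\varphi_k^2(|y|)\,dy\Bigr)^{-1}.
\]
The next lemma is the quadrature formula of \cite{FO93,GR95}, written in $\R^d$.

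\begin{lem}\label{quad}
If $F\in L^1(\R^d)$ is continuous and $\tau(F)\le2$, then $F\in L^1(\nu)$ and
\begin{equation}\label{Q}
\int_{\R^d}F\,dx=\int F\,d\nu.
\end{equation}
\end{lem}

\begin{proof}
First let $F=U^2$, where $U\in L^2(\R^d)$ is real, continuous and radial, and $\tau(U)\le1$. Then $U(x)=\int_Bu(y)e^{i\ip xy}\,dy$ with a radial $u\in L^2(B)$, so $U(q_k\omega)=\int_Bu(y)\varphi_k(|y|)\,dy$ by \eqref{bessel}. By the Plancherel and Parseval identities, both sides of \eqref{Q} equal $(2\pi)^d\|u\|_2^2$.

Fix a real radial Schwartz function $h$ with $h(0)=1$ and $\tau(h)\le1$. Let $0<\varepsilon<1$ and $|s|\le2-2\varepsilon$. The Paley--Wiener--Schwartz theorem gives $\tau(\cos(s|x|/2))\le|s|/2\le1-\varepsilon$. Hence the first case shows that \eqref{Q} holds for
\[
h^2(\varepsilon x)\cos(s|x|)=2\bigl(h(\varepsilon x)\cos(s|x|/2)\bigr)^2-h^2(\varepsilon x).
\]
For general $F$, put $F_\varepsilon(x)=h^2(\varepsilon x)F((1-\varepsilon)x)$. By Fourier inversion, the mean of $F_\varepsilon$ over the sphere of radius $|x|$ is
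\[
(2\pi)^{-d/2}\int_{|y|\le2}\widehat F(y)\int_{\Sph}
h^2(\varepsilon x)\cos\bigl((1-\varepsilon)\ip\omega y|x|\bigr)\,d\sigma(\omega)\,dy.
\]
Both $dx$ and $\nu$ are $O(d)$-invariant, and $h^2(\varepsilon x)$ is integrable for both. So \eqref{Q} holds for $F_\varepsilon$ by Fubini's theorem.

We have $\tau(F_\varepsilon)\le2$, and $F_\varepsilon\to F$ in $L^1(\R^d)$ as $\varepsilon\to0$. It therefore suffices to prove the Plancherel--P\'olya bound $\int|F|\,d\nu\le C\|F\|_1$ for all $F$ as in the lemma. By \eqref{mean}, $\gamma_k\asymp q_k^{d-1}$, so $\nu$ is comparable to surface measure on a family of spheres with uniformly separated radii. Thus $\sup_a\nu(a+B)<\infty$, and $C=\sup_a\int|\psi(x-a)|\,d\nu(x)$ is finite for every Schwartz function $\psi$. Choose $\psi$ with $\widehat\psi=(2\pi)^{-d/2}$ on $2B$. Then $F=F*\psi$, and the bound follows.
\end{proof}

\section{Logan problem for the Fourier transform}\label{logan}

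Both the lower bound and uniqueness are contained in the following statement.

\begin{thm}\label{rigid}
Let $f$ be admissible, $\tau(f)\le2$, and $(-1)^mf(x)\le0$ for $|x|\ge q_{m+1}$. Then $f(x)=f(0)f_m(|x|)$.
\end{thm}

\begin{proof}
We locate zeros of $f$, divide them out, and identify the quotient.

\subsection*{The moment of order $2m$}
For $\varepsilon>0$ let
\[
\rho_\varepsilon(x)=\frac{m!}{(-\varepsilon)^m}
\Bigl(e^{-\varepsilon|x|^2}-\sum_{0\le k<m}\frac{(-\varepsilon|x|^2)^k}{k!}\Bigr).
\]
By Taylor's formula, $e^{-\varepsilon|x|^2}|x|^{2m}\le\rho_\varepsilon(x)\le|x|^{2m}$. By \eqref{moments} and \eqref{bochner},
\begin{equation}\label{gauss}
(-1)^m\int_{\R^d}\rho_\varepsilon f\,dx
=\frac{m!}{\varepsilon^m}\Bigl(\frac\pi\varepsilon\Bigr)^{d/2}
\int_{\R^d}e^{-|y|^2/(4\varepsilon)}\,d\mu(y)\ge0.
\end{equation}
In view of the sign of $f$, this says that
\[
\int_{|x|\ge q_{m+1}}\rho_\varepsilon|f|\,dx\le(-1)^m\int_{|x|<q_{m+1}}\rho_\varepsilon f\,dx.
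\]
Let $\varepsilon\to0$, using Fatou's lemma on the left. We obtain $|x|^{2m}f\in L^1(\R^d)$ and $(-1)^m\int_{\R^d}|x|^{2m}f\,dx\ge0$.

\subsection*{Zeros of $f$}
Apply Lemma~\ref{quad} to $F(x)=\Pi_m(|x|)f(x)$, which vanishes on the spheres of radii $q_1,\dots,q_m$ and is nonpositive for $|x|\ge q_{m+1}$. By \eqref{moments},
\[
0\le\frac{(-1)^m}{(q_1\cdots q_m)^2}\int_{\R^d}|x|^{2m}f\,dx
=\int_{\R^d}F\,dx=-\int|F|\,d\nu.
\]
Consequently,
\begin{equation}\label{zeros}
\int_{\R^d}|x|^{2m}f\,dx=0,\qquad\text{and}\qquad
f(x)=0\quad\text{if } |x|=q_k,\ k\ge m+1.
\end{equation}

\subsection*{Division}
Let $G=j^2/(\Pi_m\Pi_{m+1})$. This even entire function is positive on $[0,q_{m+1})$. It has simple zeros at $\pm q_{m+1}$, double zeros at $\pm q_k$ for $k\ge m+2$, and no other zeros. We claim that
\begin{equation}\label{PG}
f(x)=P(x)G(|x|)\quad\text{with a real polynomial $P$ of degree at most $2m$.}
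\end{equation}

Fix $\omega\in\Sph$. By \eqref{bochner}, $f(z\omega)$ is an entire function of $z$ and $|f(z\omega)|\le Ce^{2|\im z|}$. By \eqref{zeros} it vanishes at $\pm q_k$ for $k\ge m+1$. For $k\ge m+2$ these zeros are at least double, since the sign does not change there. So $Q_\omega(z)=f(z\omega)/G(z)$ is entire.

Consider the contours $\max(|\re z|,|\im z|)=\theta+\pi N$ for large integers $N$. On their right halves $|\cos(z-\theta)|\ge e^{|\im z|}/4$. By \eqref{asym} and evenness, $|j(z)|^2\ge c|z|^{1-d}e^{2|\im z|}$ on the whole contours, and hence $Q_\omega(z)=O(|z|^{4m+d+1})$ there. By Cauchy's estimates, $Q_\omega$ is a polynomial.

If $Q_\omega$ has degree $n$, then for large $t$
\[
t^{2m+d-1}|f(t\omega)|\ge c_\omega\,t^{n-2m-2}\,j^2(t)\,t^{d-1},\qquad c_\omega>0.
\]
For almost every $\omega$ the left side is integrable on $(0,\infty)$, and then \eqref{mean} forces $n\le2m$. For such $\omega$ we have $Q_\omega(t)=P(t\omega)$, where $P$ is the Taylor polynomial of order $2m$ of $f(x)/G(|x|)$ at the origin. Now \eqref{PG} follows by continuity.

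\subsection*{The polynomial $P$}
We first show that the nonnegative function $\widehat f\in C^{2m}(\R^d)$ has zero Taylor polynomial of order $2m$ at the origin. Otherwise, let
\[
T(y)=(2\pi)^{-d/2}\,\frac{(-i)^n}{n!}\int_{\R^d}\ip xy^nf(x)\,dx,\qquad n\le2m,
\]
be its lowest nonzero homogeneous term. Then $T(y)=\lim_{\varepsilon\to0+}\varepsilon^{-n}\widehat f(\varepsilon y)\ge0$, so $\int T\,d\sigma>0$. But $\int T\,d\sigma$ vanishes for odd $n$, and for even $n$ it is a multiple of $\int_{\R^d}|x|^nf\,dx$, which vanishes by \eqref{moments} and \eqref{zeros}. This is a contradiction.

Thus $f$ is orthogonal to every polynomial of degree at most $2m$, and in particular to $P$. Lemma~\ref{quad} and \eqref{PG} give
\[
0=\int_{\R^d}Pf\,dx=\sum_{k=1}^m\gamma_k\,G(q_k)\int_{\Sph}P^2(q_k\omega)\,d\sigma(\omega).
\]
Here all $\gamma_kG(q_k)$ are positive. So for every $\omega$ the polynomial $t\mapsto P(t\omega)$, of degree at most $2m$, vanishes at $\pm q_1,\dots,\pm q_m$. Hence $P(t\omega)=P(0)\Pi_m(t)$, and \eqref{PG} becomes $f(x)=f(0)f_m(|x|)$.
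\end{proof}

\section{Positive definiteness of the function $g_m$}\label{posdef}

\begin{thm}\label{positive}
There is a function $p\in C[0,1]$, positive on $(0,1)$, such that
\begin{equation}\label{gp}
g_m(t)=\int_0^1p(r)j(tr)\,r^{d-1}\,dr.
\end{equation}
In particular, $g_m(|x|)$ is positive definite and $\tau(g_m(|x|))\le1$.
\end{thm}

\begin{proof}
Expand in partial fractions:
\[
\frac1{\Pi_{m+1}(t)}=\sum_{k=1}^{m+1}\frac{a_k}{t^2-q_k^2},\qquad a_k\in\R\setminus\{0\}.
\]
The left side is $O(t^{-2m-2})$ at infinity, so expansion in powers of $t^{-2}$ gives
\begin{equation}\label{cancel}
\sum_{k=1}^{m+1}a_kq_k^{2n}=0,\qquad0\le n<m.
\end{equation}
Since $\varphi_k(1)=0$, the equation in \eqref{bessel} and Green's formula yield
\[
(t^2-q_k^2)\int_0^1\varphi_k(r)j(tr)\,r^{d-1}\,dr=\varphi_k'(1)\,j(t).
\]
Therefore \eqref{gp} holds with $p=p_0$, where
\[
p_n(r)=\sum_{k=1}^{m+1}a_kq_k^{2n}\,\frac{\varphi_k(r)}{\varphi_k'(1)},\qquad n\ge0.
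\]
By \eqref{bessel} and \eqref{cancel}, these nonzero entire functions satisfy
\[
(r^{d-1}p_n')'=-r^{d-1}p_{n+1},\qquad p_n'(0)=p_n(1)=0,\qquad
\text{and}\quad p_n'(1)=0\ \text{ if } n<m.
\]

Let $N_n$ be the number of distinct zeros of $p_n$ in $(0,1)$. As $p_n(1)=0$, Rolle's theorem gives at least $N_n$ zeros of $r^{d-1}p_n'$ in $(0,1)$. This function also vanishes at $0$, and at $1$ if $n<m$. A second application of Rolle's theorem shows that $N_{n+1}\ge N_n$ for all $n$, and that $N_{n+1}\ge N_n+1$ for $n<m$. Thus
\[
N_n\ge N_0+m,\qquad n\ge m.
\]

On the other hand, as $n\to\infty$, the functions $q_{m+1}^{-2n}p_n$ converge in $C^1[0,1]$ to a nonzero multiple of $\varphi_{m+1}$. The limit has exactly $m+1$ zeros in $[0,1]$, all simple. For large $n$, therefore, $p_n$ has at most $m+1$ zeros in $[0,1]$. One of them is $r=1$, so $N_n\le m$.

It follows that $N_0=0$. Since $\int_0^1p(r)r^{d-1}\,dr=g_m(0)=1$, the function $p$ is positive on $(0,1)$. The last assertion follows by inserting the first formula of \eqref{bessel} into \eqref{gp}.
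\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $f_*(x)=f_m(|x|)=j(|x|)g_m(|x|)$. By \eqref{bessel} and Theorem~\ref{positive}, $f_*$ is positive definite and $\tau(f_*)\le2$. For $0\le k\le m$ the function $|x|^{2k}f_*$ is $O(|x|^{-d-1})$ by \eqref{asym}, and it vanishes on the support of $\nu$. By Lemma~\ref{quad} its integral is zero. The sign of $\Pi_{m+1}$ shows that $\lambda((-1)^mf_*)=q_{m+1}$. Hence $f_*$ is admissible, $\Delta^m\widehat{f_*}(0)=0$, and $\lambda((-1)^mf_*)\tau(f_*)\le2q_{m+1}$.

Now let $f$ be any admissible function with $\lambda((-1)^mf)\tau(f)\le2q_{m+1}$. Constants are not admissible, so $\tau(f)>0$. Dilations preserve both admissibility and the product, so we may assume that $\tau(f)=2$. Theorem~\ref{rigid} then gives $f=f(0)f_*$ with $f(0)>0$, and the product equals $2q_{m+1}$. This proves the inequality and uniqueness. Applied to $f_*$, it also shows that equality is attained.
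\end{proof}

\begin{rem}
The proofs also give two extensions stated in \cite{GIT20}.

(1) Theorem~\ref{main} remains true if $\mu$ in \eqref{bochner} is a real even measure which is nonnegative only near the origin. Indeed, the expression in \eqref{gauss} is then at least $-Ce^{-c/\varepsilon}$ for small $\varepsilon$, which suffices. The last step of Section~\ref{logan} uses $\widehat f\ge0$ only near the origin, and $f(0)>0$ follows from $f=f(0)f_*$ and the sign of $f$ at infinity.

(2) The proof of \eqref{gp} with $p>0$ does not use that $d=2\alpha+2$ is an integer. So $g_m$ has a nonnegative Hankel transform of order $\alpha$ for every real $\alpha\ge-1/2$.
\end{rem}

\begin{rem}\label{nonradial}
Let $d\ge2$, $m\ge1$, and
\[
f(x)=\bigl(\Pi_m(|x|)+\varepsilon x_1x_2\bigr)G(|x|),\qquad G=g_{m-1}g_m.
\]
This function is even, $|x|^{2m}f\in L^1(\R^d)$, and $\tau(f)\le2$. Its spherical mean is $f_*$, so $\tau(f)=2$ and $\Delta^k\widehat f(0)=0$ for $0\le k\le m$. Since $(-1)^m\Pi_m(t)\ge ct^2$ for $t\ge q_{m+1}$, we also have $\lambda((-1)^mf)=q_{m+1}$ for small $\varepsilon\ne0$.

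Thus the sign and moment conditions alone do not force an extremizer to be radial. In particular, the uniqueness assertion of \cite[Theorem~6.1\,(iii)]{GIT20}, where no positivity is assumed, fails for $\kappa=s=0$ and these $d,m$ unless it is restricted to radial functions. The sharp constant there is not affected.
\end{rem}

\end{document}
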